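\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\HH}{H_{[\alpha d,d]}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title[Components of random hypersurfaces]{Components of random hypersurfaces and the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lerario and Lundberg: a random polynomial $f$ from a window of spherical harmonics on $S^n$, with degrees between $\alpha d$ and $d$, satisfies
$$\EE b_0(Z_{S^n}(f))=\Theta(d^n).$$
The only analytic tool in the lower bound is the mean value property of harmonic functions on $\RR^{n+1}$. No special functions or scaling limits are used. All $\alpha\in[0,1]$ are treated together, with constants that depend only on $n$.
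\end{abstract}
\maketitle

\section{Introduction}

How many connected components can a real algebraic hypersurface of degree $d$ in $\RP^n$ have? This question belongs to Hilbert's sixteenth problem, and for fixed $n$ the answer has order $d^n$. Lerario and Lundberg \cite{LL} showed that a \emph{random} hypersurface already attains this order, if its equation is sampled using the $L^2$-norm on the sphere.

Let us recall their model. Write $H_{n,l}$ for the space of homogeneous harmonic polynomials of degree $l$ on $\RR^{n+1}$. Given $\alpha\in[0,1]$, let $L$ be the set of integers $l$ with $\lfloor\alpha d\rfloor\le l\le d$ and $d-l$ even, and form the \emph{window}
$$\HH=\bigoplus_{l\in L}H_{n,l}.$$
A \emph{random polynomial} in $\HH$ is a linear combination $f$ of an $L^2(S^n)$-orthonormal basis, with independent, identically distributed, centered Gaussian coefficients. We denote by $b_0(Z_{S^n}(f))$ the number of connected components of its zero set on the sphere. Here is the main theorem of \cite{LL}, in a form that is uniform in $\alpha$.

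\begin{thm}\label{thm:main}
For every $n\ge1$ there is $c_n>0$ such that, for all $\alpha\in[0,1]$ and all $d\ge 8(n+2)$, a random polynomial $f$ in $\HH$ satisfies
$$c_nd^n\le \EE b_0(Z_{S^n}(f))\le (4d)^n.$$
\end{thm}

For $\alpha=1$ the theorem concerns random spherical harmonics. For $\alpha=0$ the window gives the same functions on $S^n$ as the homogeneous polynomials of degree $d$, and the model is the \emph{real Fubini--Study ensemble}. Passing from $S^n$ to $\RP^n$ changes the number of components by a factor of at most two.

The lower bound goes back to the \emph{barrier method} of Nazarov and Sodin \cite{NS09}, who treated $n=2$, $\alpha=1$. The method has two inputs. The first is a barrier, that is, a function of controlled norm which is positive at the center of a cap of radius $O(1/d)$ and negative on its boundary. The second is a bound for the maximum of $|f|$ there. In \cite{LL} the first input comes from Bessel asymptotics for Jacobi polynomials, and the second from estimates on an explicit Gegenbauer basis; the case $\alpha=1$ is handled separately. Fyodorov, Lerario and Lundberg \cite{FLL} extended that argument to other invariant ensembles.

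A different route starts from the scaling limit of the covariance kernel. Along it, Nazarov and Sodin \cite{NS16} obtained an asymptotic law for the number of components, and Sarnak and Wigman \cite{SW} a limit law for their topological types; see also Gayet and Welschinger \cite{GW}. If only a lower bound is wanted, it is enough to prove that the rescaled field converges in law and to find a barrier in the support of the limit, as in the approach of Lerario and Stecconi presented in \cite{St}. For the limiting plane wave ($n=2$, $\alpha=1$), Ingremeau and Rivera \cite{IR} gave a short quantitative argument based on Bessel identities and the Kac--Rice formula.

\subsection{Leaving the sphere}
We keep the barrier method, but regard $f$ as a harmonic function on all of $\RR^{n+1}$. Both inputs then follow from the mean value property. To find the barrier, consider the covariance $K(x,y)=\EE f(x)f(y)$ with $x\in S^n$. It is harmonic in $y$, and it grows too fast in the radial direction to stay positive within distance $O(1/d)$ of $x$. So it is negative at a nearby point $sz$, with $s>0$ and $z\in S^n$. This point need not lie on the sphere, but
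$$K(x,sz)=K(sx,z),$$
so the kernel with its pole moved to $sx$ is a barrier on the sphere.

\begin{remark}
To my knowledge this construction of the barrier is new. The other ideas are borrowed. The overall scheme, and the use of a mean value inequality to bound the maximum (for a single eigenspace), are from \cite[Section 3]{NS09}. Forcing a sign change through the growth of a harmonic extension is the familiar way to deduce from Harnack's inequality that nodal sets of eigenfunctions are dense at the scale of the wavelength; see \cite{LM}. Inequality \eqref{shift} is the standard Cameron--Martin bound for symmetric sets, and the upper bound is a variant of Milnor's critical point argument \cite{Milnor}. The proof gives a very small $c_n$ and, unlike \cite{NS16}, does not produce a limit.
\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:main} deduces the lower bound from two lemmas, which are proved in Section \ref{sec:lemmas}. Section \ref{sec:examples} notes other ensembles covered by the same proof. The Appendix contains the deterministic upper bound.

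\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout, $B(x,t)$ is a closed Euclidean ball in $\RR^{n+1}$, and
$$\rho=8(n+2),\qquad r=\rho/d\le1.$$
Put $d(n,l)=\dim H_{n,l}$, $D=\dim\HH$ and $w_l=d(n,l)/D$, so that $\sum_{l\in L}w_l=1$. Choose bases $\{Y_l^i\}_i$ of the spaces $H_{n,l}$ which are orthonormal for the uniform probability measure on $S^n$. For $y,z\in\RR^{n+1}$ and $a\in\RR^D$ define
$$\Lambda(y)=D^{-1/2}\big(Y_l^i(y)\big)_{l\in L,\,i}\in\RR^D,$$
$$f_a(y)=\langle a,\Lambda(y)\rangle,\qquad K(y,z)=\langle\Lambda(y),\Lambda(z)\rangle.$$
The functions $f_a$ and $K(y,\cdot)$ are harmonic on $\RR^{n+1}$. Constant factors do not affect zero sets, so we may take $f=f_\xi$, where $\xi$ has the standard Gaussian law $\gamma$ on $\RR^D$.

The sum $\sum_iY_l^i(y)Y_l^i(z)$ does not depend on the orthonormal basis, so it is $O(n+1)$-invariant. For $y=z\in S^n$ it is therefore constant, and equal to its average $d(n,l)$. Together with the homogeneity of the $Y_l^i$, this gives
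\begin{equation}\label{kernel}
K(gy,gz)=K(y,z),\qquad K(sy,z)=K(y,sz),\qquad K(x,sx)=\sum_{l\in L}w_ls^l
\end{equation}
for $g\in O(n+1)$, $s>0$ and $x\in S^n$. In particular $\|\Lambda(y)\|^2=\sum w_l\|y\|^{2l}$, so for $t\geq 0$
\begin{equation}\label{growth}
\|\Lambda(y)\|\le e^{td}\qquad\text{whenever }\|y\|\le1+t.
\end{equation}

We need just one fact about the weights. The dimension $d(n,l)=\binom{n+l}{n}-\binom{n+l-2}{n}$ counts the monomials of degree $l$ or $l-1$ in $n$ variables, so $w_l$ is nondecreasing in $l$. The weighted mean of $L$ is thus at least its unweighted mean $(\min L+d)/2$, and
\begin{equation}\label{mean}
\sum_{l\in L}w_l\,l\ge d/2.
\end{equation}

Fix $x\in S^n$. The two inputs of the barrier method are the following.

\begin{lemma}[The barrier]\label{lemma:barrier}
There are $b\in\RR^D$ with $\|b\|\le e^{2\rho}$ and $\delta\in(0,r]$ such that
$$f_b(x)\ge1\qquad\text{and}\qquad f_b\le-1\ \text{ on }\ \Sigma=\{u\in S^n:\|u-x\|=\delta\}.$$
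\end{lemma}

\begin{lemma}[The maximum]\label{lemma:max}
$\displaystyle\EE\max_{B(x,r)}|f|\le2^{n+1}e^{2\rho}.$
\end{lemma}

Assume the lemmas for now, and set $M=2^{n+2}e^{2\rho}$. By Lemma \ref{lemma:max} and Markov's inequality, the set
$$A=\Big\{a\in\RR^D:\max_{B(x,r)}|f_a|<M\Big\}$$
has $\gamma(A)\ge1/2$. Translate it by $h=Mb$. Since $A=-A$,
\begin{equation}\label{shift}
\gamma(h+A)=e^{-\|h\|^2/2}\int_A\cosh\langle a,h\rangle\,d\gamma(a)\ge\tfrac12\exp\big(-\tfrac12M^2e^{4\rho}\big)=:p_n,
\end{equation}
and $p_n>0$ depends only on $n$.

If $\xi\in h+A$, then $f=Mf_b+f_a$ with $a\in A$, so $f(x)>0$ and $f<0$ on $\Sigma$. Hence $f$ has a zero in the cap around $x$ bounded by $\Sigma$, and the component of this zero cannot meet $\Sigma$. We conclude that, with probability at least $p_n$, the ball $B(x,r)$ contains a whole component of $Z_{S^n}(f)$.

Finally, take a maximal set of points $x_1,\dots,x_N\in S^n$ with mutual distances greater than $2r$. The caps $S^n\cap B(x_j,2r)$ cover the sphere, and each has normalized measure at most $C_nr^n$, so $N\ge C_n^{-1}r^{-n}$. The balls $B(x_j,r)$ are disjoint, and therefore
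$$\EE b_0(Z_{S^n}(f))\ge Np_n\ge\frac{p_n}{C_n\rho^n}\,d^n.$$
The upper bound holds for every nonzero $f\in\HH$, as shown in the Appendix.\qed

\section{Proofs of the lemmas}\label{sec:lemmas}

Let $v$ be harmonic on $\RR^{n+1}$ and let $y\in B(x,t)$. Then $v(y)$ is the average of $v$ over $B(y,t)$. This ball lies in $B(x,2t)$ and fills a fraction $2^{-(n+1)}$ of it, so
\begin{equation}\label{mv}
\max_{B(x,t)}|v|\le2^{n+1}\avg_{B(x,2t)}|v|.
\end{equation}
We apply this inequality once to the kernel and once to $f$.

\subsection{Proof of Lemma \ref{lemma:barrier}}
We claim that $K(x,y)<-1$ for some $y\in B(x,r/2)$. Otherwise the harmonic function $v=1+K(x,\cdot)$ is nonnegative on this ball, so the average of $|v|$ there is $v(x)=2$. Then \eqref{mv} gives $v\le2^{n+2}$ on $B(x,r/4)$. But \eqref{kernel}, Jensen's inequality and \eqref{mean} give
$$v\big((1+\tfrac r4)x\big)>\sum_{l\in L}w_l(1+\tfrac r4)^l\ge(1+\tfrac r4)^{d/2}\ge2^{rd/8}=2^{n+2},$$
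where we used $1+t\ge2^t$ on $[0,1]$. This contradiction proves the claim.

Write $y=sz$ with $s=\|y\|$ and $z\in S^n$. Then $\|z-y\|=|s-1|\le r/2$, so $\delta=\|z-x\|$ is at most $r$. Take
$$b=e^{\rho}\Lambda(sx),\qquad\text{that is,}\qquad f_b=e^\rho K(sx,\cdot).$$
By \eqref{growth}, $\|b\|\le e^{2\rho}$. By \eqref{kernel} and the inequality $1-r/2\ge e^{-r}$, valid for $0\le r\le1$,
$$f_b(x)=e^\rho\sum_{l\in L}w_ls^l\ge e^\rho(1-\tfrac r2)^d\ge1,\qquad f_b(z)=e^\rho K(x,y)<-1.$$
In particular $\delta>0$. The orthogonal maps fixing $x$ preserve $f_b$ and act transitively on $\Sigma$, so $f_b$ equals $f_b(z)$ on all of $\Sigma$.\qed

\subsection{Proof of Lemma \ref{lemma:max}}
For $y\in B(x,2r)$, inequality \eqref{growth} gives
$$\EE|f(y)|\le\big(\EE f(y)^2\big)^{1/2}=\|\Lambda(y)\|\le e^{2\rho}.$$
Now take expectations in \eqref{mv} with $v=f$ and $t=r$.\qed

\section{Further examples}\label{sec:examples}

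The shape of the window entered only through \eqref{mean}. Let $w_0,\dots,w_d\ge0$ be any weights with sum one, and consider the invariant Gaussian polynomial
$$f=\sum_{l=0}^d\Big(\frac{w_l}{d(n,l)}\Big)^{1/2}\sum_i\xi_l^iY_l^i,\qquad \xi_l^i\sim N(0,1)\text{ independent}.$$
Suppose that $\sum w_l\,l\ge\varepsilon d$ for some $\varepsilon\in(0,1]$. With $\rho=4(n+2)/\varepsilon$ and $d\geq\rho$ we still have $\sum w_l(1+r/4)^l\ge2^{n+2}$, and the rest of the proof is unchanged. Thus $\EE b_0(Z_{S^n}(f))\ge c(n,\varepsilon)d^n$. For instance, Theorem \ref{thm:main} remains true if the parity condition is dropped from the definition of the window.

\section{Appendix: Milnor's bound}

We show that a polynomial $f$ of degree at most $d$ on $\RR^{n+1}$, not identically zero on $S^n$, has $b_0(Z_{S^n}(f))\le(4d)^n$. We use B\'ezout's theorem in the following form \cite[Lemma 1]{Milnor}: if a system of $n$ real polynomial equations of degree at most $m$ in $n$ unknowns has invertible Jacobian at every real solution, then it has at most $m^n$ real solutions.

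Rotate so that $f(0,\dots,0,1)\ne0$. Stereographic projection from this point identifies $Z_{S^n}(f)$ with the compact zero set $Z\subset\RR^n$ of
$$q(u)=(1+\|u\|^2)^d\,f\Big(\frac{2u}{1+\|u\|^2},\frac{\|u\|^2-1}{1+\|u\|^2}\Big),$$
a polynomial of degree at most $2d$. If $Z$ has at least $k\geq1$ components, it is a disjoint union of $k$ nonempty compact sets. Surround these by bounded open sets $U_1,\dots,U_k$ with disjoint closures. The function $q^2$ vanishes somewhere in $U_j$ and is positive on $\partial U_j$. So for every small $\eta\in\RR^n$ and every $j$, the minimum of $q(u)^2-\langle\eta,u\rangle$ on $\overline{U_j}$ is attained in $U_j$, at a solution of $\nabla(q^2)=\eta$. By Sard's theorem we may choose $\eta$ to be a regular value of $\nabla(q^2)$. B\'ezout's theorem then gives $k\le(4d-1)^n$.\qed

\begin{thebibliography}{99}

\bibitem{FLL} Y. V. Fyodorov, A. Lerario and E. Lundberg, \emph{On the number of connected components of random algebraic hypersurfaces}, J. Geom. Phys. 95 (2015); arXiv:1404.5349.

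\bibitem{GW} D. Gayet and J.-Y. Welschinger, \emph{Universal components of random nodal sets}, arXiv:1503.01582.

\bibitem{IR} M. Ingremeau and A. Rivera, \emph{A lower bound for the Bogomolny--Schmit constant for random monochromatic plane waves}, arXiv:1803.02228.

\bibitem{LL} A. Lerario and E. Lundberg, \emph{Statistics on Hilbert's sixteenth problem}, arXiv:1212.3823.

\bibitem{LM} A. Logunov and E. Malinnikova, \emph{Review of Yau's conjecture on zero sets of Laplace eigenfunctions}, in Current Developments in Mathematics 2018, International Press.

\bibitem{Milnor} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. 15 (1964), 275--280.

\bibitem{NS09} F. Nazarov and M. Sodin, \emph{On the number of nodal domains of random spherical harmonics}, Amer. J. Math. 131 (2009), 1337--1357; arXiv:0706.2409.

\bibitem{NS16} F. Nazarov and M. Sodin, \emph{Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions}, arXiv:1507.02017.

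\bibitem{SW} P. Sarnak and I. Wigman, \emph{Topologies of nodal sets of random band limited functions}, arXiv:1510.08500.

\bibitem{St} M. Stecconi, \emph{Random differential topology}, arXiv:2110.15694.

\end{thebibliography}
\end{document}
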